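\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hd}[1]{\vskip.2cm\noindent\underline{#1}:\ }

\begin{document}
\begin{center}
{\Large\bf Backscattering by nested conormal potentials:\\
a short proof and a counterexample}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent Abstract: A theorem of Eswarathasan states that the
singularities of the backscattering determine nested submanifolds
$S_2\subset S_1\subset\R^n$ and the principal symbol of a potential conormal
to them. We give a short proof, with no Fourier integral operators, under a
condition on the orders which is in general more restrictive than his. We
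also show that the statement is false in its full generality: a smooth
perturbation placed in a corner reflector can cancel the echo of $S_2$ to
all orders.\par}

\section{Introduction}

Let $q$ be a compactly supported, possibly complex, potential on $\R^n$,
$n\ge3$, probed by plane waves:
\begin{equation}\label{wave}
(\partial_t^2-\triangle+q)u=0,\qquad u=\delta(t-x\cdot\omega)\ \text{ for }t\ll0 .
\end{equation}
The scattering kernel is
$\alpha_q(t,\theta,\omega)=\lim_{r\to\infty}r^{\frac{n-1}2}\partial_tu(t+r,r\theta,\omega)$.
The backscattering is its restriction to $\B=\{\theta=-\omega\}$. We ask
what $\alpha_q|_\B$, known modulo $C^\infty$, says about $q$.

\subsection{Statement of the problem and main results}

Let $S_2\subset S_1$ be compact submanifolds of codimensions $d=d_1+d_2$ and
$d_1$. Let $q$ lie in the nested conormal class $I^{M_1,M_2}(S_1,S_2)$,
recalled in Section \ref{pre}. Theorem 1 of \cite{E} asserts that the
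singularities of $\alpha_q|_\B$ determine $S_1$, $S_2$ and the principal
symbol of $q$, provided that
\begin{equation}\label{H}
\begin{gathered}
M_1<1-d_1-\tfrac{d_2}2\ \text{ if }M_2>-d_2,\qquad
M_1<1-d_1\ \text{ if }M_2\le-d_2,\\
M_1+\tfrac{M_2}2<\min\{1-d,\ -\tfrac d2,\ -\tfrac{n-2}nd\}.
\end{gathered}
\end{equation}
The symbol is claimed on both $N^*S_1$ and $N^*S_2$; see
\cite[Section 8.3]{E}.

Since $q=0$ belongs to every class, locating the submanifolds requires that
the symbol not vanish. We call this nondegeneracy (Definition \ref{nd}). The
critical Sobolev exponents of $q$ on the two conormal bundles are
\[
s_1=-M_1-\tfrac{d_1}2,\qquad s_2=-M_1-M_2-\tfrac d2,
\]
and we set $s_*=2\min(s_1,s_2)-\frac{n-3}2$.

\begin{thm}\label{main}
Let $q\in I^{M_1,M_2}(S_1,S_2)$ and
$\tilde q\in I^{M_1,M_2}(\tilde S_1,\tilde S_2)$ be compactly supported and
nondegenerate, the two pairs having the same codimensions. Assume $s_1<s_*$,
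that is,
\begin{equation}\label{C}
\max\{M_1,\ M_1+2M_2+d_2\}<-\tfrac{n+d_1-3}2 .
\end{equation}
If $\alpha_q|_\B-\alpha_{\tilde q}|_\B$ is smooth, then
\begin{enumerate}
\item[(a)] $S_1=\tilde S_1$ and $S_2=\tilde S_2$;
\item[(b)] the principal symbols agree on $N^*S_1\setminus N^*S_2$, and so do
the principal symbols at $N^*S_1\cap N^*S_2$ when these exist;
\item[(c)] if $s_2<s_*$, the principal symbols agree on
$N^*S_2\setminus N^*S_1$.
\end{enumerate}
\end{thm}

On $N^*S_j$, away from the intersection, agreement means that the order of
$q-\tilde q$ drops by any amount less than $\min(1,s_*-s_j)$. In particular,
homogeneous leading terms coincide.

Theorem \ref{main} falls short of the statement in \cite{E}. That statement
cannot be proved as it stands, because the orders in the next result satisfy
(\ref{H}).

\begin{thm}\label{counter}
For $n=3$ and $d_1=d_2=1$, there are a pair $S_2\subset S_1$ and compactly
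supported complex potentials $q,\tilde q\in I^{-2,-4}(S_1,S_2)$ with the
following properties. The difference $\alpha_q|_\B-\alpha_{\tilde q}|_\B$ is
smooth, and $q$ vanishes near $S_2$. Yet $\tilde q$ has a nonzero principal
symbol on $N^*S_2\setminus N^*S_1$: its order there is $-6$ and no lower.
\end{thm}

The two ranges of orders compare as follows. For each $n,d_1,d_2,M_2$, all of
(a)--(c) hold once $M_1$ is sufficiently negative. Condition (\ref{H})
implies (\ref{C}) when $d_1=n-1$ and $M_2\le0$. It also does so when $n=3$,
$d_1=1$, $M_1<-\frac12$ and $M_2\le-\frac13$. For orders that satisfy
(\ref{H}) but not (\ref{C}), we neither prove nor disprove (a) and (b). Among
them are orders with $s_2$ arbitrarily negative (take $M_1=-\frac{M_2}2-d$
and $M_2$ large), for which the product $qu$ in (\ref{wave}) has no evident
meaning. The potentials in Theorem \ref{counter} have lacunary symbols, so it
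does not decide whether the restriction in (c) is needed for real or elliptic
potentials.

\subsection{Previous results}

\noindent1) \underline{Conormal potentials}: Greenleaf and Uhlmann \cite{GU}
treated one submanifold, and \cite{E} adapts their method to pairs, using
intersecting systems of up to four Lagrangians. Joshi \cite{J} recovered the
full symbol along a convex boundary for potentials with a common smooth
background. We use no result of these papers.

\noindent2) \underline{Sobolev potentials}: The Born approximation $q_B$
differs from $q$ by a smoother function. This was shown by Ruiz and Vargas
\cite{RV} for $n=2,3$. For $q\in H^s$, $s>\frac{n-3}2$, it is due to
Belti\c t\u a and Melin \cite{BM} (odd $n$, with a modified $q_B$) and to
Mero\~no \cite{M} (all $n$). These are the closest results to ours. The time
cutoff and the Cauchy--Schwarz argument below follow \cite{BM}. Mero\~no also
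shows that the quadratic term can gain no more than $s-\frac{n-4}2$
derivatives, so any argument that uses only Sobolev regularity meets a
restriction depending on $n$.

\noindent3) \underline{Local regularity}: A global estimate may miss the
weaker of the two singularities of $q$, so we need a microlocal one. We
obtain it by the frequency splitting behind Bony's paraproduct \cite{B}.
Local regularity of $q_B$ in the plane is studied in \cite{KMP}.

\subsection{Outline of the paper}

Section \ref{pre} fixes notation. Section \ref{born} proves the one estimate
that is needed, and Section \ref{inv} deduces Theorem \ref{main}. The
appendix proves Theorem \ref{counter} and is not used elsewhere.

\section{Preliminaries}\label{pre}

\subsection{Nested conormal distributions}

Away from $S_2$, an element $q$ of $I^{M_1,M_2}(S_1,S_2)$ belongs to
$I^{M_1}(S_1)$: it is conormal to $S_1$ with a symbol of order $M_1$. Near
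$S_2$, take coordinates $(x',x'',x''')$ with $S_1=\{x'=0\}$ and
$S_2=\{x'=x''=0\}$. Then
$q=\int e^{i(x'\cdot\theta'+x''\cdot\theta'')}a(x,\theta)\,d\theta$, where
\begin{equation}\label{symb}
|\partial_x^\beta\partial_{\theta'}^{\beta'}\partial_{\theta''}^{\beta''}a|
\lesssim\jb{\theta}^{M_1-|\beta'|}\jb{\theta''}^{M_2-|\beta''|}.
\end{equation}
For a cutoff $\chi$ supported in the chart, we call
$(2\pi)^{-d}\mathcal F_{x',x''}(\chi q)$ the \underline{reduced symbol}, and
write it again as $a(x''',\theta)$. It satisfies (\ref{symb}) by Peetre's
inequality. If $\chi q\in I^{M_1}(S_1)$, it does so for every $M_2$. By
Plancherel's theorem, $q\in H^s$ for $s<\min(s_1,s_2)$. On
$N^*S_2\setminus N^*S_1$, where $|\theta''|\gtrsim|\theta|$, $a$ is an
ordinary symbol of order $M_1+M_2$.

For $1\le\mu\le\lambda$, the functions
\[
a_{\lambda,\mu}=\lambda^{-M_1}\mu^{-M_2}a(x''',\lambda\theta',\mu\theta''),
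\qquad \tfrac12<|\theta'|,|\theta''|<2,
\]
are bounded in $C^\infty$. Their limit as $\mu\to\infty$ and
$\lambda/\mu\to\infty$, if it exists, is the
\underline{principal symbol at the intersection}; compare \cite{GuU}.

\begin{defn}\label{nd}
We call $q$ \underline{nondegenerate} if
\begin{enumerate}
\item[(i)] it has order less than $M_1$ near no point of $S_1\setminus S_2$;
\item[(ii)] every point of $S_2$ has cutoffs of arbitrarily small support for
which, at some fixed $(x''',\theta)$, we have $|a_{\lambda,\mu}|\ge c>0$
whenever $\mu$ and $\lambda/\mu$ are large.
\end{enumerate}
\end{defn}

Elliptic symbols have both properties. We will use the following standard
interpolation fact.
\begin{itemize}
\item[(I)] A family that is bounded in $C^\infty$ and $O(\lambda^{-\delta})$
in $L^2$ is locally $O(\lambda^{-\delta'})$ in $C^\infty$, for every
$\delta'<\delta$.
\end{itemize}
Plancherel's theorem and (I), applied to the rescaled symbol, give:
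\begin{itemize}
\item[(S)] A distribution that is microlocally conormal of order $m$ to a
submanifold of codimension $c$ is microlocally in $H^r$ for $r<-m-\frac c2$.
If it is in $H^{-m-\frac c2+\delta}$, then it has order $m-\delta'$ for every
$\delta'<\delta$.
\end{itemize}

\subsection{The Born approximation}

Put $R(k)=(-\triangle-(k+i0)^2)^{-1}$ and $e=e^{ik\omega\cdot x}$. For large
$|k|$, the backscattering amplitude is
\begin{gather*}
A_q(k,\omega)=\sum_{N\ge1}(-1)^{N-1}Q_N(q,\dots,q),\\
Q_N(f_1,\dots,f_N)=\int e\,f_NR(k)f_{N-1}\cdots R(k)f_1e\,dx .
\end{gather*}
Convergence is checked in Section \ref{born}. From direct scattering theory
we need only the usual relation obtained by Fourier transforming (\ref{wave})
in $t$: modulo $C^\infty$, with $c_n\neq0$,
\begin{equation}\label{dict}
\alpha_q(t,-\omega,\omega)=c_n\int_{|k|>k_0}e^{-ikt}(-ik)^{\frac{n-1}2}A_q(k,\omega)\,dk .
\end{equation}

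Write $\xi=-2k\omega$ with $k>0$, so that $Q_1(q)=\hat q(\xi)$. Take a radial
dyadic partition of unity $\psi(\xi/\lambda)$, with $\psi$ supported in
$\frac12\le|\xi|\le2$, and a large $\lambda_0$. Define
\[
\hat q_B(\xi)=\sum_{\lambda\ge\lambda_0}\psi(\xi/\lambda)A_q(k,\omega).
\]
In polar coordinates, $q_B(x)$ is obtained from the right side of
(\ref{dict}) by applying a pseudodifferential operator in $t$, setting
$t=2\omega\cdot x$, and integrating in $\omega$. By pseudolocality,
\begin{equation}\label{same}
\alpha_q|_\B-\alpha_{\tilde q}|_\B\in C^\infty
\quad\Longrightarrow\quad q_B-\tilde q_B\in C^\infty .
\end{equation}

\section{Born series}\label{born}

\subsection{The free resolvent}

Fix a ball containing the supports, and $\chi\in C_0^\infty(\R)$ equal to 1
near the interval from 0 to its diameter. Insert $\chi+(1-\chi)$ into
$R(k)=\int_0^\infty e^{ikt}\frac{\sin t|D|}{|D|}\,dt$. For $t>|x|$, the wave
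kernel is a multiple of $(t^2-|x|^2)^{\frac{1-n}2}$, and it vanishes if $n$
is odd. The second part therefore has a smooth kernel on the ball, rapidly
decreasing in $k$. Hence for $k\ge1$ we may replace $R(k)$ in $Q_N$ by the
Fourier multiplier
\begin{equation}\label{G}
G_k(\zeta)=\frac{h(k+|\zeta|)-h(k-|\zeta|)}{2|\zeta|}+E(k,\zeta),\qquad
h(\sigma)=-i\int_0^\infty\chi(t)e^{i\sigma t}dt .
\end{equation}
Here $E$ is rapidly decreasing with all its derivatives, and $h$ is a symbol
of order $-1$, equal to $1/\sigma+O(|\sigma|^{-\infty})$.

It follows that $|G_k(\zeta)|\lesssim(k+|\zeta|)^{-1}\jb{k-|\zeta|}^{-1}$;
for $|\zeta|<k/2$, use the mean value theorem. A sphere of radius $r$ meets a
ball of radius $\mu$ in area $\lesssim\min(r,\mu)^{n-1}$. Since $n\ge3$,
polar coordinates give
\[
\int_{|\eta|\le\mu}|G_k(\zeta+\eta)|^2d\eta\lesssim\mu^{n-1}(k+\mu)^{-2},
\]
uniformly in $\zeta$. Let $\kappa=s-\frac{n-3}2>0$ and
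$0<\gamma<\min(1,\kappa)$. Summing over dyadic radii, we get
\begin{equation}\label{K}
\int\frac{|G_k(\zeta+\eta)|^2}{\jb\eta^{2s}}\,d\eta\lesssim k^{-2\gamma},\qquad
\int_{|\eta|\ge\mu}\frac{|G_k(\zeta+\eta)|^2}{\jb\eta^{2s}}\,d\eta\lesssim\mu^{-2\kappa}.
\end{equation}

\subsection{Sobolev estimates}

\begin{prop}\label{key}
Let $q\in H^s$ have compact support, with $\kappa=s-\frac{n-3}2>0$. If
$q\in H^r$ microlocally at $(x_0,\xi_0)$, then $q_B-q\in H^{r'}$ there for
every $r'<\min(r+1,s+\kappa)$.
\end{prop}

\hd{Proof} By (\ref{K}) and Cauchy--Schwarz, $v\mapsto G_k(D)(qv)$ has norm
$O(k^{-\gamma})$ on Fourier transforms of finite measures. So the Born series
converges for large $k$, and
\begin{equation}\label{Q}
Q_N(\xi)=(2\pi)^{n(1-N)}\int_{\eta_1+\dots+\eta_N=\xi}\
\prod_{j\le N}\hat q(\eta_j)\prod_{j<N}G_k(\zeta_j),
\end{equation}
where $k=|\xi|/2$ and
\[
\zeta_j=-\tfrac\xi2+\eta_1+\dots+\eta_j=\tfrac\xi2-\eta_{j+1}-\dots-\eta_N .
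\]
Let $\|\cdot\|_\lambda$ be the $L^2$ norm on $\lambda/2\le|\xi|\le2\lambda$.

Fix $l$, replace the $l$th factor $q$ by $f\in L^2$, and use the $\eta_j$
with $j\ne l$ as variables of integration. By Cauchy--Schwarz, the square of
the integral of the absolute value is at most
\[
\int\prod_{j\ne l}\jb{\eta_j}^{-2s}\prod_{j<N}|G_k(\zeta_j)|^2\ \cdot
\int\Big|\hat f\Big(\xi-\sum_{j\ne l}\eta_j\Big)\Big|^2
\prod_{j\ne l}\jb{\eta_j}^{2s}|\hat q(\eta_j)|^2 .
\]
In the first factor, integrate in the order $\eta_{l-1},\dots,\eta_1$ and
then $\eta_{l+1},\dots,\eta_N$. Each integration involves just one $G_k$, so
(\ref{K}) applies. Then integrate the second factor in $\xi$. This bounds the
norm $\|\cdot\|_\lambda$ of our integral by
\begin{equation}\label{CS}
(C\lambda^{-\gamma})^{N-1}\|\hat f\|_{L^2}.
\end{equation}
If one variable is confined to $|\eta_j|\ge\mu$, one factor
$\lambda^{-\gamma}$ may be replaced by $\mu^{-\kappa}$.

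We may assume $r\ge s$. Choose $\gamma$, $\varepsilon\in(0,1)$ and $N_0$ with
\[
r'<\min\{r+\gamma,\ s+(1-\varepsilon)\kappa,\ s+N_0\gamma\}.
\]
Modulo $C^\infty$, $q_B-q$ is a sum of contributions of three kinds.

\hd{Case 1} $N>N_0$. Split the domain in (\ref{Q}) according to the index $l$
of the largest frequency. Since $|\eta_l|\ge|\xi|/N$, we can apply (\ref{CS})
with $\hat f$ the restriction of $\hat q$ to $|\eta|\ge\lambda/2N$. This
gives $\|Q_N\|_\lambda\le C^N\lambda^{-s-(N-1)\gamma}$, so these terms sum to
an element of $H^{r'}$.

\hd{Case 2} $2\le N\le N_0$, and at least two frequencies exceed
$\lambda^{1-\varepsilon}$. The same splitting, with
$\mu=\lambda^{1-\varepsilon}$, gives the bound
$C\lambda^{-s-(1-\varepsilon)\kappa}$. The sum over $\lambda$ is again in
$H^{r'}$.

\hd{Case 3} $2\le N\le N_0$, and $|\eta_j|\le\lambda^{1-\varepsilon}$ for all
$j$ except one index $l$. The contribution is a constant times
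$\sum_\lambda T_\lambda q$, where
\[
T_\lambda f=\int_{|\eta_j|\le\lambda^{1-\varepsilon}}
m_\eta(D)\big(e^{ix\cdot\sum_{j\ne l}\eta_j}f\big)\prod_{j\ne l}\hat q(\eta_j)\,d\eta_j
\]
and $m_\eta(\xi)=\psi(\xi/\lambda)\prod_jG_{|\xi|/2}(\zeta_j)$. Choose a
cutoff $\phi$ equal to 1 near $x_0$, and an open cone about $\xi_0$ on which
$\jb\xi^r\widehat{\phi q}$ is square integrable. The operator $T_\lambda$
moves frequencies by $O(\lambda^{1-\varepsilon})$. By (\ref{CS}), the Fourier
transform of $T_\lambda(\phi q)$ therefore has $L^2$ norm
$O(\lambda^{-r-\gamma})$ on a smaller cone. So $\sum T_\lambda(\phi q)$ is in
$H^{r'}$ at $(x_0,\xi_0)$.

Finally, each $\zeta_j$ equals $\pm\xi/2$ plus a vector of size
$O(\lambda^{1-\varepsilon})$ that does not depend on $\xi$. Thus
$\partial_\xi^\beta(|\xi|/2-|\zeta_j|)=O(\lambda^{1-\varepsilon-|\beta|})$,
and (\ref{G}) gives
$\partial_\xi^\beta m_\eta=O(\lambda^{-\varepsilon|\beta|})$. Away from the
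diagonal, the kernel of $m_\eta(D)$ is then $O(\lambda^{-\infty})$ with all
its derivatives. The integration in $\eta$ costs a fixed power of $\lambda$.
Hence $\sum T_\lambda((1-\phi)q)$ is smooth near $x_0$. $\blacksquare$

\section{Solution to the inverse problem}\label{inv}

We now prove Theorem \ref{main}. As $s_1<s_*$, we have
$s_0:=\min(s_1,s_2)>\frac{n-3}2$. Proposition \ref{key} therefore applies to
$q$ and $\tilde q$, with $s+\kappa$ as close to $s_*$ as we wish. It has the
following consequence.
\begin{itemize}
\item[($*$)] Let $r<s_*$. If one of $q,\tilde q$ is in $H^r$ at a point of
$T^*\R^n\setminus0$, then both are, and $q-\tilde q\in H^{r'}$ there for all
$r'<\min(r+1,s_*)$.
\end{itemize}
Indeed, suppose $q\in H^r$ at the point. Then so is $q_B$, and by
(\ref{same}) so is $\tilde q_B$. If $\tilde q\in H^{r_1}$ there, then
$\tilde q=\tilde q_B-(\tilde q_B-\tilde q)\in H^{\min(r,r_1+1/2)}$. Starting
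from $r_1=s$, we reach $r$ in finitely many steps. The last assertion holds
because $q-\tilde q=(\tilde q_B-\tilde q)-(q_B-q)$ modulo $C^\infty$.

\subsection{Determination of $S_1$}

Near a point of $S_1\setminus\tilde S_1$, $\tilde q$ is smooth. By ($*$), $q$
is in $H^r$ near that point for some $r>s_1$. By (S), it has order less than
$M_1$ at the nearby points of $S_1\setminus S_2$, contrary to (i). So
$S_1\subset\tilde S_1$, and equality follows by symmetry.

\subsection{Determination of $S_2$}

The singularity on $N^*S_2$ may be too weak for this argument, so we work
close to the intersection of the two bundles. Take a point of $S_2$ near
which $\tilde S_2$ is either empty or equal to $S_2$. For a small cutoff, the
reduced symbols $a,\tilde a$ of $q,\tilde q$ then both satisfy (\ref{symb}).
By ($*$), $q-\tilde q\in H^{s_0+\delta}$ for some $\delta>0$. Plancherel's
theorem gives
\[
\|a_{\lambda,\mu}-\tilde a_{\lambda,\mu}\|_{L^2}\lesssim
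\lambda^{s_1-s_0-\delta}\mu^{s_2-s_1}=
\begin{cases}
\lambda^{-\delta}\mu^{s_2-s_1},& s_1\le s_2,\\
\lambda^{-\delta}(\lambda/\mu)^{s_1-s_2},& s_1>s_2 .
\end{cases}
\]
Take $\mu=\lambda^\varepsilon$ in the first case and
$\mu=\lambda^{1-\varepsilon}$ in the second, with $\varepsilon$ small. By
(I),
\begin{equation}\label{corner}
a_{\lambda,\mu}-\tilde a_{\lambda,\mu}\to0\quad
\text{pointwise, along a curve on which }\mu,\ \lambda/\mu\to\infty .
\end{equation}
If our point were not in $\tilde S_2$, then $\tilde a$ would satisfy
(\ref{symb}) for every $M_2$, and so $\tilde a_{\lambda,\mu}\to0$. With
(\ref{corner}), this contradicts (ii). By symmetry $S_2=\tilde S_2$, which
completes (a).

\subsection{Determination of the symbol}

Now (\ref{corner}) holds at every point of $S_2$, so the principal symbols at
the intersection agree. Let $s_j<s_*$, and take a point of $N^*S_j$ outside
the intersection. There $q\in H^r$ for all $r<s_j$. By ($*$),
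$q-\tilde q\in H^{s_j+\delta}$ for all $\delta<\min(1,s_*-s_j)$. Now (S)
gives the asserted drop in order, which proves (b) and (c). $\blacksquare$

\section{Appendix: A corner reflector}

We prove Theorem \ref{counter}. Two perpendicular mirrors reverse the
direction of a ray. A smooth bump between them has no singular echo of its
own, but it alters the doubly reflected wave. The change looks like an echo
from the line where the planes of the mirrors meet, and we cancel it by a
true singularity on that line. A true singularity is seen from both sides, so
two reflectors are needed. To limit the possible rays we use potentials with
one-sided spectrum, a device familiar from Gasymov \cite{G}.

Let $n=3$, and call $\bar x=(x_1,x_2)$ the horizontal variables. Consider five
vertical rectangles of width $\frac12$ over $-1\le x_3\le2$. Three lie in
$\{x_1=0\}$ and are centered at $\bar x=0,\pm(0,1)$. Two lie in $\{x_2=0\}$
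and are centered at $\bar x=\pm(1,0)$. Let $S_1$ be a compact surface
containing them. Let $S_2$ be a closed curve in the middle rectangle that
contains $\{\bar x=0,\ -\frac12\le x_3\le\frac32\}$.

All potentials below are supported in a fixed ball and are small in
$L^\infty$. For $n=3$, (\ref{G}) holds for all real $k$ with $E=0$, and
$R(k)$ has norm $O(\jb k^{-1})$ on $L^2$ of the ball. So the Born series
converges for all real $k$. Put $\|A\|_{(L)}=\sup\jb k^L|A(k,\omega)|$, the
supremum being over both signs of $k$. Then
\begin{equation}\label{tail}
V\mapsto\sum_{N>L}(-1)^{N-1}Q_N(V,\dots,V)
\ \text{ is Lipschitz from $L^\infty$ to }\|\cdot\|_{(L)} .
\end{equation}
By (\ref{Q}), a term with smooth factors is rapidly decreasing in $k$. Hence,
for smooth $V$ and $U$, the norm $\|A_V\|_{(L)}$ is finite, and
$\|A_{V+\varepsilon U}-A_V\|_{(L)}\to0$ as $\varepsilon\to0$.

\begin{lem}\label{step}
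Let $L\ge3$, let $I\subset(0,1)$ be an open interval, and let $V,\tilde V$ be
smooth and vanish near the slab $\{x_3\in\bar I\}$. There are smooth functions
$U,W_\lambda,P_\lambda$ supported in the slab, with $U$ independent of
$\lambda$ and as small in $C^\infty$ as we wish, such that as
$\lambda\to\infty$:
\begin{enumerate}
\item $W_\lambda\to0$ in $I^{-2}(S_1)$, and $W_\lambda=0$ for $|\bar x|<\frac12$.
\item $P_\lambda\to0$ in $I^{-6}(S_2)$. Its symbol is supported in
$\xi_1/2\le\xi_2\le2\xi_1$, and has modulus at least
$c\lambda^{-6}(\log\lambda)^{-2}$ at a point with
$\lambda\le|\bar\xi|\le2\lambda$.
\item $\big\|(A_{\tilde V+U+W_\lambda+P_\lambda}-A_{\tilde V+U})
-(A_{V+W_\lambda}-A_V)\big\|_{(L)}\to0$.
\end{enumerate}
\end{lem}

\hd{Proof} We proceed in four steps.

\hd{Step 1} The pieces. Fix $\delta>0$, small in terms of $L$, and a compact
interval $J\subset I$. Take $0\ne\varphi\in C_0^\infty((1,1+\delta^3))$ and
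set
\[
\hat w(\sigma)=\lambda^{-2}(\log\lambda)^{-1}\varphi(\sigma/\lambda).
\]
Let $W_\lambda$ be the sum of four mirrors: $W_1^\pm=\chi_1^\pm w(x_1)$,
centered at $\pm(0,1)$, and $W_2^\pm=\chi_2^\pm w(x_2)$, centered at
$\pm(1,0)$. Each cutoff is supported in the slab, within horizontal distance
$2\delta$ of its center. It equals 1 within distance $\delta$ when $x_3$ is
near $J$. Property 1 is clear.

By Newton's identities there are $z_1,\dots,z_L\in\mathbb C$ with
\begin{equation}\label{newton}
\sum_\nu z_\nu=1,\qquad\sum_\nu z_\nu^m=0\quad(2\le m\le L).
\end{equation}
Take a nonzero smooth $U_0\ge0$ supported in
$\{|\bar x|\le\delta^3,\ x_3\in J\}$. For small $\varepsilon>0$, let $U$ be
the sum of the $2L$ bumps
\[
\varepsilon z_\nu U_0(\bar x\mp b_\nu,x_3),\qquad
b_\nu=(\tfrac14,\tfrac34)+\nu\delta^2(1,1).
\]

Let $\Gamma\subset\R^2\setminus0$ be the convex cone generated by
$[1,1+\delta^3]^2$. Fix a cutoff $\chi_0(\bar x)$ supported in
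$|\bar x|<\frac18$ and equal to 1 near 0. Let $\mathcal P^m$ consist of the
families
\[
\chi_0(\bar x)(2\pi)^{-2}\int e^{i\bar x\cdot\bar\xi}\,
\lambda^mp_\lambda(x_3,\bar\xi/\lambda)\,d\bar\xi ,
\]
with $p_\lambda$ bounded in $C^\infty$ and supported in a compact subset of
$J\times\Gamma$ independent of $\lambda$. The cutoff changes such a family by
$O(\lambda^{-\infty})$ in the Schwartz space. We will choose
$P=P_\lambda\in\mathcal P^{-6}$ in Step 4.

Since $W_\lambda,P_\lambda\to0$ in $L^\infty$, (\ref{tail}) reduces
property 3 to finitely many terms $Q_N(f_1,\dots,f_N)$, $N\le L$. Each $f_j$
is $V$, $\tilde V$, a bump, a mirror or $P$, and at least one is a mirror or
$P$.

\hd{Step 2} The rays. Call a term negligible if it is
$O((\lambda+|k|)^{-\infty})$, and keep the notation $\xi=-2k\omega$. In units
of $\lambda$, the frequencies of $W_i^\pm$ lie in $[1,1+\delta^3]$ times the
$i$th unit vector. Those of $P$ lie in a compact part of $\Gamma\times\{0\}$,
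and those of the other pieces are 0. By (\ref{Q}), our terms are negligible
unless $|k|\approx\lambda$. By compactness, it suffices to work along
sequences on which $(k/\lambda,\omega)$ converges. In this step, $k$ and
$\xi$ denote the limits of $k/\lambda$ and $\xi/\lambda$.

We use the standard rules for semiclassical wave front sets with parameter
$1/\lambda$; see \cite{Z}. Multiplication adds frequencies over the same
point. The operator $R(k)$ keeps a point $(y,\zeta)$ in place, except that
when $|\zeta|=|k|$ it may move it to $(y+t\zeta/k,\zeta)$, $t\ge0$. An
integral is negligible if the frequency 0 is absent. So a term is negligible
unless there is a broken ray, with vertices $y_1,\dots,y_N$ and momenta
$\zeta_0=-\xi/2,\zeta_1,\dots,\zeta_N=\xi/2$, such that
\begin{itemize}
\item $(y_j,\zeta_j-\zeta_{j-1})$ is in the wave front set of $f_j$;
\item $y_{j+1}=y_j$, or else $|\zeta_j|=|k|$ and
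$y_{j+1}-y_j\in\R_+\zeta_j/k$.
\end{itemize}

All increments are horizontal, hence so are $\xi$ and the ray. The ray thus
stays in the slab, and terms containing $V$ or $\tilde V$ are negligible.
Terms made only of mirrors cancel in property 3.

The increments also have nonnegative components. So each $\zeta_j$ lies in
the rectangle $\{|\zeta^{(i)}|\le\xi_i/2,\ i=1,2\}$, where $\zeta^{(i)}$ is
the $i$th component. This rectangle meets the circle $|\zeta|=|k|$ only at
its corners. Different pieces in the slab have disjoint supports. Therefore
\emph{each maximal string of consecutive equal factors takes the momentum
from a corner to a corner.}

A string of $P$'s increases both components, so it goes from $-\xi/2$ to
$\xi/2$, and $\bar\xi\in\Gamma$. Any other factor would be a bump lying over
the line $\R\bar\xi$, and there is no such bump. Thus $P$ contributes only
through the terms $Q_N(P,\dots,P)$.

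There remain the terms with both mirrors and bumps. If $\xi_2=0$, the ray is
parallel to the $x_1$-axis with $|x_2|=1+O(\delta)$, and it misses the bumps.
The case $\xi_1=0$ is similar. Otherwise there is exactly one string of $p$
factors $W_1^\pm$ and one string of $p'$ factors $W_2^\pm$. The leg between
them has direction $(\xi_1,-\xi_2)/k$ if $W_1^\pm$ comes first, and the
opposite direction if not. So both mirrors carry the sign of $k$, and
$\xi_1/\xi_2=1+O(\delta)$. As $p,p'\le L$ and $\delta$ is small, we get
$p=p'$ and $\bar\xi\in\Gamma$. The incoming and outgoing legs are near the
lines $x_2-x_1=\pm1$, and they miss the bumps. The middle leg is within angle
$O(\delta^3)$ of $\pm(1,-1)$. It therefore meets at most one bump, and if it
does, it meets the mirrors where their cutoffs are identically 1.

\hd{Step 3} The false echo. Let $\pm$ be the sign of $k$ and put
$v_i=(R(k)W_i^\pm)^pe$. By Step 2 and the symmetry of $R(k)$, the terms just
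found are
\begin{equation}\label{echo}
2(-1)^{m-1}\int v_2\,f\,(R(k)f)^{m-1}v_1\,dx,\qquad 2p+m\le L,
\end{equation}
where $f$ is a single bump of sign $\pm$. The factor 2 counts the two orders
of the mirrors. To compute $v_i$ near the bump we may drop the cutoffs, again
by Step 2, and separate variables. The resolvent in the variable $x_i$ has
kernel $\pm\frac i{\xi_i}e^{\pm i\xi_i|x_i-y_i|/2}$, and $\pm x_i>0$ on the
bump. Up to negligible errors, we find there
\begin{align*}
v_1&=\pm i\,\xi_1^{-1}\rho_p(\xi_1)\,e^{i(\xi_1x_1-\xi_2x_2-\xi_3x_3)/2},\\
v_2&=\pm i\,\xi_2^{-1}\rho_p(\xi_2)\,e^{i(-\xi_1x_1+\xi_2x_2-\xi_3x_3)/2},
\end{align*}
where, with $\sigma_j=\eta_1+\dots+\eta_j$,
\[
\rho_p(\sigma)=(2\pi)^{1-p}\int_{\eta_1+\dots+\eta_p=\sigma}\
\prod_{j\le p}\hat w(\eta_j)\prod_{j<p}\frac1{\sigma_j(\sigma_j-\sigma)} .
\]
No denominator vanishes, so $\rho_p$ does not depend on the sign of $k$. It
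equals $\lambda^{1-3p}(\log\lambda)^{-p}$ times a fixed smooth function of
$\sigma/\lambda$, supported in $[p,p(1+\delta^3)]$.

A horizontal translation multiplies the two plane waves by reciprocal
constants. So (\ref{echo}) depends on $\nu$ only through the factor
$z_\nu^m$. By (\ref{newton}), only $m=1$ survives the sum over $\nu$. For
\emph{both} signs of $k$, the total is
\[
g(\xi)=-2\varepsilon\,\hat U_0(0,0,\xi_3)\sum_{2p+1\le L}
\frac{\rho_p(\xi_1)\rho_p(\xi_2)}{\xi_1\xi_2}.
\]
Up to a negligible error, $-g$ is the Fourier transform of some
$P_0\in\mathcal P^{-6}$. Since $\rho_1=\hat w$, this $P_0$ has property 2.

\hd{Step 4} The cancellation. Apply (\ref{Q}) to factors in
$\mathcal P^{m_1},\dots,\mathcal P^{m_N}$. Vertical frequencies above
$\lambda^{1/2}$ contribute negligibly. With $\sigma_j=\eta_1+\dots+\eta_j$,
\[
|\zeta_j|^2-k^2=-\bar\sigma_j\cdot(\bar\xi-\bar\sigma_j)
-\sigma_{j,3}(\xi_3-\sigma_{j,3}).
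\]
The first product is $\approx\lambda^2$, because both vectors lie in the
narrow cone $\Gamma$ and have length $\approx\lambda$. By (\ref{G}), we may
replace $G_k(\zeta_j)$ by $(|\zeta_j|^2-k^2)^{-1}$, whatever the sign of $k$.
Expand this in powers of the second product, to an order so high that the
error tends to 0 in $\|\cdot\|_{(L)}$. Powers of vertical frequencies are
derivatives in $x_3$, and they preserve the support in $J$. Each horizontal
integration contributes $\lambda^2$, and each resolvent $\lambda^{-2}$. So,
up to that error, $Q_N$ is the Fourier transform of an element of
$\mathcal P^{m_1+\dots+m_N}$ whose symbol is multilinear in those of the
factors.

Let $\mathcal N(P)$ be the element that represents
$\sum_{N=2}^L(-1)^{N-1}Q_N(P,\dots,P)$ in this way. Define
$P_{i+1}=P_0-\mathcal N(P_i)$. By induction,
$P_{i+1}-P_i\in\mathcal P^{-6(i+2)}$. Take $P=P_L$. Then
$P+\mathcal N(P)-P_0\in\mathcal P^{-6(L+2)}$, so the terms made of $P$'s
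cancel $g$ up to $o(1)$ in $\|\cdot\|_{(L)}$. This is property 3. Property 2
persists because $P-P_0\in\mathcal P^{-12}$. $\blacksquare$

\hd{Proof of Theorem \ref{counter}} Take intervals $I_j\subset(0,1)$,
$j\ge3$, with disjoint closures, and start from $V_2=\tilde V_2=0$. At stage
$j$, apply Lemma \ref{step} to $V_{j-1},\tilde V_{j-1}$ with $L=j$ and
$I=I_j$, and put
\[
V_j=V_{j-1}+W_{\lambda_j},\qquad
\tilde V_j=\tilde V_{j-1}+U+W_{\lambda_j}+P_{\lambda_j},\qquad
D_j=A_{\tilde V_j}-A_{V_j}.
\]
Fix a small $c_0>0$. Choosing first $U$ small and then $\lambda_j$ large, we
arrange that
\begin{itemize}
\item $\|D_j-D_{j-1}\|_{(j)}\le2^{-j}$;
\item the $C^j$ norm of $U$, and the sup norms and first $j$ symbol seminorms
of $W_{\lambda_j}$ and $P_{\lambda_j}$, are at most $c_02^{-j}$;
\item $\lambda_j\ge j$, and the lower bound in property 2 exceeds
$\lambda_j^{-6-1/j}$.
\end{itemize}
Let $q=\lim V_j$ and $\tilde q=\lim\tilde V_j$. A symbol of order $-6$
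supported where $\xi_1\approx\xi_2$ satisfies (\ref{symb}) with
$(M_1,M_2)=(-2,-4)$. So both limits lie in $I^{-2,-4}(S_1,S_2)$. Near $S_2$
we have $q=0$ and $\tilde q=\sum P_{\lambda_j}$. The slabs are disjoint, so
this sum has no order less than $-6$.

Each $D_j$ is rapidly decreasing in $k$, and the sequence converges in every
norm $\|\cdot\|_{(L)}$. Hence $A_{\tilde q}-A_q$ is rapidly decreasing. Its
derivatives of order $m$ in $\omega$ are $O(\jb k^m)$, since $\omega$ enters
only through $e$. By interpolation they are rapidly decreasing too. By
(\ref{dict}), $\alpha_{\tilde q}|_\B-\alpha_q|_\B$ is smooth. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{BM} I. Belti\c t\u a and A. Melin, Local smoothing for the
backscattering transform, Comm. Partial Differential Equations 34 (2009);
arXiv:0712.3865.
\bibitem{B} J.-M. Bony, Calcul symbolique et propagation des singularit\'es
pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci.
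\'Ecole Norm. Sup. 14 (1981), 209--246.
\bibitem{E} S. Eswarathasan, Microlocal analysis of scattering data for
nested conormal potentials, arXiv:1103.6015.
\bibitem{G} M. G. Gasymov, Spectral analysis of a class of second-order
non-self-adjoint differential operators, Funct. Anal. Appl. 14 (1980), 11--15.
\bibitem{GU} A. Greenleaf and G. Uhlmann, Recovering singularities of a
potential from singularities of scattering data, Comm. Math. Phys. 157
(1993), 549--572.
\bibitem{GuU} V. Guillemin and G. Uhlmann, Oscillatory integrals with
singular symbols, Duke Math. J. 48 (1981), 251--267.
\bibitem{J} M. S. Joshi, Recovering the total singularity of a conormal
potential from backscattering data, Ann. Inst. Fourier 48 (1998), 1513--1532.
\bibitem{KMP} G. Kutyniok, V. Mehrmann and P. Petersen, Regularization and
numerical solution of the inverse scattering problem using shearlet frames,
arXiv:1407.7349.
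\bibitem{M} C. J. Mero\~no, Recovery of the singularities of a potential from
backscattering data in general dimension, arXiv:1709.00748.
\bibitem{RV} A. Ruiz and A. Vargas, Partial recovery of a potential from
backscattering data, Comm. Partial Differential Equations 30 (2005), 67--96.
\bibitem{Z} M. Zworski, Semiclassical Analysis, Grad. Stud. Math. 138, Amer.
Math. Soc., 2012.
\end{thebibliography}
\end{document}
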